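\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Multiple points on three or four lines]
{On the realization spaces of line arrangements with multiple points on three or four lines}
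\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components of the realization space of every complex line arrangement whose multiple points lie on three of its lines. Up to complex conjugation, these components are exactly the ordered topological types. We also show that three is optimal: with four lines, every affine variety over $\Q$ occurs up to free parameters, even within a single topological type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_1,\dots,H_n\}$ be an ordered arrangement of lines in the complex projective plane $\PP^2$, and let $I=I(\A)$ be its incidence, the list of its concurrent triples. The arrangements with incidence $I$ form a quasi-projective variety $\R(I)$, the realization space. Two arrangements in the same connected component of $\R(I)$ are called \emph{lattice isotopic}. The components matter in topology for the following reason.

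\begin{thm}[Randell \cite{Ra}]\label{thm:ra}
If $\A$ and $\A'$ are lattice isotopic, then there is a homeomorphism of $\PP^2$, isotopic to the identity, which maps $H_i$ onto $H_i'$ for every $i$.
\end{thm}

Following Nazir and Raza \cite{NR}, we say that $\A$ is of class $\CC_k$ if $k$ is the least number of lines of $\A$ needed to cover the points of multiplicity at least three. The following is known.
\begin{enumerate}
\item Nazir and Yoshinaga \cite{NY} proved that $\R(I)$ is irreducible for inductively connected arrangements, for class $\CC_{\le2}$, and for class $\CC_3$ \emph{of simple type}. Simple type means that the three covering lines are concurrent, or that one of them carries only one multiple point off the other two. They also gave a disconnected example in class $\CC_3$.
\item Guerville-Ball\'e and Viu-Sos \cite{GV2} extended the concurrent case to arrangements with a rigid pencil form, which need not be of class $\CC_3$. They also bounded the number of components in general. Arrangements of nine and ten lines, including non-simple ones of class $\CC_3$, were studied case by case in \cite{Ye,ATY,ACTY}.
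\item The linking invariant of Artal, Florens and Guerville-Ball\'e \cite{AFG}, evaluated on a triangle, distinguishes certain arrangements with the same incidence \cite{GV1}.
\end{enumerate}
These results give sufficient conditions for connectivity and for topological inequivalence. They do not decide either question in class $\CC_3$.

Here we remove the hypothesis of simple type, decide both questions, and show that the answers stop at three lines.
\begin{itemize}
\item[(A)] Suppose that the multiple points lie on three non-concurrent lines of $\A$. Then $\R(I)$ is smooth, and its components are rational and of equal dimension. They correspond bijectively to those characters of a finite abelian group, read off from $I$, which pass an explicit finite test (Theorem \ref{thm:A}). This gives a necessary and sufficient condition for connectivity.
\item[(B)] The converse of Theorem \ref{thm:ra} holds in class $\CC_{\le3}$. Two such arrangements have the same ordered topological type if and only if they are lattice isotopic up to complex conjugation (Theorem \ref{thm:B}).
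\item[(C)] Both statements fail in class $\CC_4$. Up to free parameters, every affine variety over $\Q$ is the realization space of an incidence of class $\CC_4$ all of whose realizations have the same ordered topological type (Theorem \ref{thm:C}).
\end{itemize}
In \S\ref{sec:ex} we also show that every positive integer is the number of components of some realization space of class $\CC_{\le3}$, and that deciding disconnectedness in this class is NP-hard. So the test in (A) cannot be replaced by a polynomial-time criterion unless $\mathrm{P}=\mathrm{NP}$. Statement (B) concerns the pair $(\PP^2,\bigcup H_i)$; we do not classify the fundamental groups of the complements.

Several ideas come from earlier work. Multiplying Menelaus relations is a classical device \cite{RG}, and the group in (A) is the abelian group of a partial Latin square, see \cite{CW}. Roots of unity appear in \cite{MV} for arrangements of lines through the vertices of a triangle. For a triangle together with one irreducible curve, they are used to label and to distinguish components in \cite{ACM,Sh}; these are the closest analogues of (A) and (B). The invariant used for (B) is that of \cite{AFG}, and the new point is that it is complete. Statement (C) refines Mn\"ev's universality theorem \cite{Mn}. Its proof uses von Staudt constructions, made generic by auxiliary parameters as in \cite{LV,Ca}.

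\section{Generalities on realization spaces}\label{sec:gen}

We identify the line $ax+by+cz=0$ with the point $(a:b:c)$. Thus $\{i,j,k\}\in I(\A)$ if and only if $\det(H_i,H_j,H_k)=0$. The space $\R(I)$ consists of the $n$-tuples of distinct lines with incidence exactly $I$, and we give it the reduced structure. Unless $\A$ is a pencil, every pair of lines belongs to a triple outside $I$. The non-vanishing of these determinants then already forces the lines to be distinct.

An intersection point is determined by the set of lines through it, so we use the same name for it in all realizations of $I$. We write $\mult(\A)$ for the set of points lying on at least three lines, and $\A_t=\{H_1,\dots,H_t\}$.

\begin{thm}[{\cite[Theorems 3.11 and 3.15]{NY}}]\label{thm:ny}
If $\mult(\A)$ is covered by at most two lines of $\A$, or by three concurrent lines of $\A$, then $\R(I(\A))$ is irreducible.
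\end{thm}

The next definition includes both the class $\CC_{\le3}$ and the inductively connected arrangements of \cite{NY}.

\begin{defn}
An arrangement is \emph{inductively $\CC_{\le3}$} if, for some numbering and some $s$, the arrangement $\A_s$ is of class $\CC_{\le3}$ and $|H_t\cap\mult(\A_t)|\le2$ for all $t>s$.
\end{defn}

The following is the argument of \cite[Lemma 3.2]{NY}, applied to one component at a time.

\begin{lem}\label{lem:add}
Assume that $\mu=|H_n\cap\mult(\A)|\le2$, and put $I=I(\A)$, $I'=I(\A_{n-1})$. If all connected components of $\R(I')$ are irreducible, then so are those of $\R(I)$, and the map $\R(I)\to\R(I')$ is injective on components.
\end{lem}

\begin{proof}
The $\mu$ multiple points on $H_n$ are intersection points of $\A_{n-1}$, and they are distinct in every realization of $I'$. The lines through them form a $\PP^{2-\mu}$-bundle over $\R(I')$, in which $\R(I)$ is Zariski open. So the part of $\R(I)$ over each component is irreducible or empty.
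\end{proof}

\begin{defn}
We say that $\R(I)$ is \emph{modelled on} a variety $X$ if $\R(I)\cong PGL_3(\C)\times V$, where $V$ is a Zariski open subset of some $X\times\C^N$ which projects onto $X$.
\end{defn}

In this case $\R(I)\to X$ is a smooth surjection with irreducible fibres. It therefore induces bijections on connected components and on irreducible components, and the two spaces have the same singularities up to smooth factors.

\section{Components and fields of realization}\label{sec:con}

In this section $\A$ is an arrangement with $H_1\cap H_2\cap H_3=\emptyset$ and $\mult(\A)\subset H_1\cup H_2\cup H_3$, and $I=I(\A)$. By Theorem \ref{thm:ny}, this is the only case of class $\CC_{\le3}$ left to treat. We call $H_1,H_2,H_3$ the \emph{sides} and their intersections the \emph{vertices}. A line of $\A$ through no vertex is a \emph{transversal}.

\begin{defn}
Let $\B$ be the set of transversals. Let $\calP_i$ be the set of intersection points of $\A$ on $H_i$ other than the vertices, double points included, and let $\calP=\calP_1\sqcup\calP_2\sqcup\calP_3$. Define
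\[
\partial:\Z^{\B}\to\Z^{\calP},\qquad \partial H=(H\cap H_1)+(H\cap H_2)+(H\cap H_3).
\]
Let $G$ be the cokernel of $\partial$, and let $T$ be the torsion subgroup of $G$.
\end{defn}

These groups depend only on $I$ and the chosen sides. Call a realization \emph{normalized} if $H_1,H_2,H_3$ are $x=0$, $y=0$, $z=0$. In a normalized realization a point $p\in\calP$ has a coordinate $t(p)\in\C^*$, defined by writing $p$ as
\[
(0:1:-t(p)),\qquad(-t(p):0:1),\qquad(1:-t(p):0)
\]
according as $p\in\calP_1,\calP_2,\calP_3$. A transversal $(a:b:c)$ meets the sides at the points with coordinates $b/c$, $c/a$, $a/b$. Their product is $1$, which is Menelaus' theorem. Hence $t$ is an element of $\widehat G=\Hom(G,\C^*)$.

Conversely, the lines can be written in terms of $t$. Denote by $[p]$ the element of the group ring $\Z[G]$ given by $p\in\calP$. Attach to each line $H\in\A$ a vector $\ell_H\in\Z[G]^3$ as follows.
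\begin{itemize}
\item The sides receive the three standard basis vectors.
\item A transversal through $p_1\in\calP_1$ and $p_2\in\calP_2$ receives $(1,[p_1][p_2],[p_2])$.
\item A line joining a vertex to a point $p$ of the opposite side receives $(0,[p],1)$, $(1,0,[p])$ or $([p],1,0)$, according as $p\in\calP_1,\calP_2,\calP_3$.
\end{itemize}
Put $\delta_{ijk}=\det(\ell_{H_i},\ell_{H_j},\ell_{H_k})\in\Z[G]$.

Choose a splitting $G=T\oplus\Z^r$. Applying a character $\chi\in\Hom(T,\C^*)$ to $\delta_{ijk}$ gives a Laurent polynomial $\delta_{ijk}^\chi$ in $r$ variables with at most six terms. It is the restriction of the function $\delta_{ijk}$ to
\[
\widehat G_\chi=\{t\in\widehat G\mid t|_T=\chi\}\cong(\C^*)^r .
\]

\begin{defn}
A character $\chi$ of $T$ is \emph{admissible} if $\delta_{ijk}^\chi\neq0$ for every triple $\{i,j,k\}\notin I$.
\end{defn}

This is a finite condition, computable from $I$, and it does not depend on the splitting.

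\begin{thm}\label{thm:A}
For $\A'\in\R(I)$, normalize $\A'$ and put $\chi_{\A'}=t|_T$. This character does not depend on the normalization, and the following hold.
\begin{enumerate}
\item The map $\A'\mapsto\chi_{\A'}$ induces a bijection from the connected components of $\R(I)$ onto the admissible characters of $T$.
\item Each component is a smooth irreducible rational variety of dimension $6+\rank G$.
\item Let $K\subset\C$ be a subfield. The component of $\chi$ contains an arrangement defined over $K$ if and only if $\chi(T)\subset K$. In that case such arrangements are Zariski dense in it.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\R_0\subset\R(I)$ be the set of normalized realizations. Every $p\in\calP$ lies on a line which is not a side, so $t(p)$ is a ratio of two coefficients of that line. Thus $t$ defines a morphism $\R_0\to\widehat G$, and the realization is recovered from $t$ as $(\ell_H(t))_{H\in\A}$.

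Now let $t\in\widehat G$ be arbitrary. The line $\ell_H(t)$ passes through the same vertices as $H$, and through the point with coordinate $t(p)$ for every $p\in\calP$ on $H$. Every triple of $I$ meets at a vertex or at a point of $\calP$. So all triples of $I$ are concurrent for every $t$, and we obtain an isomorphism
\[
\R_0\cong\{t\in\widehat G\mid \delta_{ijk}(t)\ne0\text{ for all }\{i,j,k\}\notin I\}.
\]
The connected components of $\widehat G$ are the $\widehat G_\chi$, which are smooth and irreducible. Hence $\R_0\cap\widehat G_\chi$ is non-empty exactly when $\chi$ is admissible, and it is then a dense open subset of $(\C^*)^r$.

The stabilizer of the three sides in $PGL_3(\C)$ is the diagonal torus. It is connected, so it preserves every component of $\R_0$. Thus $\chi_{\A'}$ is well defined.

The ordered triangles form an open subset of $((\PP^2)^*)^3$. Zariski locally on it, we can choose equations of the three sides regularly and use them as coordinates. Therefore $\R(I)$ is a Zariski locally trivial bundle over the space of triangles, with fibre $\R_0$ and transition functions in the diagonal torus. This proves (1) and (2).

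An arrangement defined over $K$ can be normalized by an element of $PGL_3(K)$, and then $t$ takes values in $K$. Conversely, let $\chi(T)\subset K$. The $K$-valued characters are Zariski dense in $\widehat G_\chi$, and $PGL_3(K)$ is Zariski dense in $PGL_3(\C)$. This proves (3).
\end{proof}

\begin{cor}\label{cor:A}
\begin{enumerate}
\item $\R(I)$ is connected if and only if $T$ has exactly one admissible character. In particular it is connected if $G$ is torsion-free.
\item A real arrangement with incidence $I$ is lattice isotopic to one defined over $\Q$. If $\R(I)$ is connected, then $I$ is realizable over $\Q$.
\item $\R(I)$ has at most $|T|\le3^{(n-3)/2}$ components.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate. For (2), the conjugate of an admissible character is admissible. So in both situations the character is real and takes values in $\{\pm1\}$. For (3), $|T|$ is the greatest common divisor of the minors of $\partial$ of size $\rank\partial\le n-3$. Each column of $\partial$ has three entries equal to $1$ and the rest zero, so Hadamard's inequality applies.
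\end{proof}

To compute $T$ it is convenient to note that
\begin{equation}\label{eq:T}
T=\{\partial w\mid w\in\Q^{\B},\ \partial w\in\Z^{\calP}\}\big/\,\partial\Z^{\B}.
\end{equation}
The condition on $w$ says that $\sum_{H\ni p}w_H\in\Z$ for every $p\in\calP$.

For instance, suppose that $\calP_1$ contains only one multiple point $p$. Then $w_H\in\Z$ for each transversal missing $p$. Two transversals through $p$ do not meet on $H_2$, so the remaining $w_H$ are integers too. Thus $T=0$, and we recover the non-concurrent case of \cite[Theorem 3.15]{NY}. The next result needs no bound on the number of multiple points on any side.

\begin{cor}\label{cor:triple}
Assume that no point of $\calP$ lies on three transversals. Let $\Gamma$ be the graph on $\B$ in which two transversals are adjacent when they meet on a side. Then $T\cong(\Z/2)^b$, where $b$ is the number of components of $\Gamma$ which are $3$-regular and not bipartite. In particular, $\R(I)$ is irreducible if $\Gamma$ is bipartite.
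\end{cor}

\begin{proof}
The group \eqref{eq:T} splits over the components of $\Gamma$, so consider one component. Adjacent transversals satisfy $w_H\equiv-w_{H'}\pmod\Z$. If some $H$ has degree less than $3$, then $w_H\in\Z$, so $w$ is integral. If the component is $3$-regular and bipartite, then $w$ is congruent to an alternating vector, which is killed by $\partial$. In the remaining case, $w$ is congruent to the constant $0$ or $\frac12$, and $\partial$ is injective. This contributes $\Z/2$.
\end{proof}

The Pappus arrangement, for which $\Gamma=K_{3,3}$, is a familiar case.

\begin{ex}
Let $\zeta$ be a primitive $d$-th root of unity, $d\ge2$. Consider the three sides together with the lines
\[
x+y+\zeta^kz=0,\qquad \zeta x+y+\zeta^kz=0\qquad(k\in\Z/d).
\]
Among any three transversals two meet on $H_3$, so all multiple points lie on the sides. With $\calP_1=\{p_k\}$, $\calP_2=\{q_k\}$ and $\calP_3=\{o,o'\}$, the relations of $G$ are
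\[
p_k+q_k+o=0,\qquad p_k+q_{k-1}+o'=0 .
\]
Hence $G\cong\Z^2\oplus\Z/d$, and $T$ is generated by $o'-o=q_k-q_{k-1}$. An admissible character is faithful because the points $q_k$ are distinct. Every faithful character arises from a choice of $\zeta$. So $\R(I)$ has $\varphi(d)$ components. The case $d=3$ is \cite[Example 5.1]{NY}, and the case $d=2$ shows that $\R(I)$ can be connected when $T\ne0$.
\end{ex}

\section{Application to the embedded topology}\label{sec:top}

Two arrangements $\A,\A'$ have the same \emph{ordered topological type} if there is a homeomorphism $h$ of $\PP^2$ with $h(H_i)=H_i'$ for all $i$. We call $h$ \emph{positive} if it preserves the complex orientation of every $H_i$. A homeomorphism acts on $\mathrm H^2(\PP^2;\Z)$ by a sign. It therefore preserves the orientation of $\PP^2$, and either $h$ or its composite with complex conjugation is positive. The homeomorphism in Theorem \ref{thm:ra} is positive.

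\begin{thm}\label{thm:B}
Let $\A$ be inductively $\CC_{\le3}$, and let $\A'$ be any arrangement. There is a positive homeomorphism taking $\A$ to $\A'$ if and only if they are lattice isotopic. Consequently, $\A$ and $\A'$ have the same ordered topological type if and only if $\A'$ is lattice isotopic to $\A$ or to its complex conjugate.
\end{thm}

\begin{cor}\label{cor:B}
For such $\A$, the pairs $(\PP^2,\bigcup H_i)$ and $(\PP^2,\bigcup H_i')$ are homeomorphic if and only if $\A'$ is obtained from $\A$ by renumbering, lattice isotopy and complex conjugation.
\end{cor}

Indeed, the lines are the closures of the components of the manifold part of their union, so a homeomorphism of pairs takes lines to lines. In the language of Ren and Shustin \cite{RS}, every anti-Zariski pair in this class is a conjugate pair up to deformation.

The proof of Theorem \ref{thm:B} rests on a topological formula for $\chi_\A$. Let $\A$ be as in \S\ref{sec:con} with $\B\ne\emptyset$, and put $U=\PP^2\setminus\bigcup_{H\in\B}H$. The group $\mathrm H_1(U;\Z)$ is generated by the meridians $m_H$, with the single relation $\sum m_H=0$.

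Let $g\in T$. By \eqref{eq:T}, $g$ is the class of $\partial w=\sum g_p\,p$ for some $w\in\Q^\B$, with all $g_p\in\Z$. Since $\sum_Hw_H=\sum_{p\in\calP_1}g_p$ is an integer, there is a character
\[
\lambda_w:\mathrm H_1(U;\Z)\to\C^*,\qquad\lambda_w(m_H)=\exp(2\pi\sqrt{-1}\,w_H).
\]
A \emph{triangular loop} is a loop in $U$ which runs from $H_1\cap H_2$ to $H_1\cap H_3$ inside $H_1$, then to $H_2\cap H_3$ inside $H_3$, and then back inside $H_2$. Such loops exist, since each side loses only finitely many points in $U$, none of them a vertex. The number $\lambda_w(\gamma)$ below is the invariant of \cite{AFG}; compare the computations in \cite{GV1,ACM}.

\begin{lem}\label{lem:link}
For every triangular loop $\gamma$ we have $\lambda_w(\gamma)=\chi_\A(g)$.
\end{lem}

\begin{proof}
Normalize $\A$, and let $f_H$ be a linear form defining $H$. Let $e_1,e_2,e_3$ be the standard basis of $\C^3$. Lift the three arcs of $\gamma$ to paths in $\C^3\setminus\{0\}$: from $e_3$ to $e_2$ in $\{x=0\}$, from $e_2$ to $e_1$ in $\{z=0\}$, and from $e_1$ to $e_3$ in $\{y=0\}$. They form a loop $\tilde\gamma$. The class of $\gamma$ is $\sum n_Hm_H$, where $n_H$ is the winding number of $f_H$ along $\tilde\gamma$. Hence
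\[
\lambda_w(\gamma)=\exp\int_{\tilde\gamma}\omega,\qquad\omega=\sum_{H\in\B}w_H\,\frac{df_H}{f_H}.
\]
On the plane $x=0$, the form $f_H$ is proportional to $t(p)y+z$, where $p=H\cap H_1$. So on this plane
\[
\omega=d\log\prod_{p\in\calP_1}(t(p)y+z)^{g_p}.
\]
The exponents are integers, so the product is single-valued. It equals $1$ at $e_3$ and $\prod_{p\in\calP_1}t(p)^{g_p}$ at $e_2$. The first path thus contributes the factor $\prod_{p\in\calP_1}t(p)^{g_p}$.

On $z=0$ and $y=0$ the forms $f_H$ are proportional to $t(p)x+y$ and $t(p)z+x$ respectively. The other two paths contribute in the same way the products over $\calP_3$ and $\calP_2$. The total is $t(g)=\chi_\A(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
One direction is Theorem \ref{thm:ra}. For the other, let $h$ be a positive homeomorphism taking $\A$ to $\A'$. Then $I(\A)=I(\A')$.

First let $\A$ be of class $\CC_{\le3}$. If Theorem \ref{thm:ny} applies, there is nothing to prove. Otherwise we are in the setting of \S\ref{sec:con}, and we may assume $T\neq0$. If a loop in $U$ bounds a $2$-chain $D$ in $\PP^2$, its class is $\sum(D\cdot H)\,m_H$. Since $h$ preserves the orientations of $\PP^2$ and of the lines, it preserves these intersection numbers. So $h$ takes each $m_H$ to the meridian of the corresponding line of $\A'$. It also takes triangular loops to triangular loops. Lemma \ref{lem:link} now gives $\chi_\A(g)=\chi_{\A'}(g)$ for every $g\in T$. By Theorem \ref{thm:A}, $\A$ and $\A'$ are lattice isotopic.

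In general, $h$ takes $\A_s$ to $\A'_s$, so these lie in the same component. The components of $\R(I(\A_s))$ are irreducible by Theorems \ref{thm:ny} and \ref{thm:A}. Repeated use of Lemma \ref{lem:add} finishes the proof.
\end{proof}

\section{Examples with three and four covering lines}\label{sec:ex}

All our examples come from one construction. A \emph{system} $\Sigma$ is a finite set of equations in variables $u_1,\dots,u_N$, such that every variable occurs and every equation $E$ has one of the forms
\[
u_i+u_l=u_j+u_k\quad(\text{additive}),\qquad u_iu_l=u_ju_k\quad(\text{multiplicative}).
\]
Here $(i,j,k,l)$ is an ordered quadruple of distinct indices attached to $E$. Let $Y(\Sigma)$ be the variety of solutions whose coordinates are non-zero and pairwise distinct, with $u_1=1$.

We define an incidence $I(\Sigma)$ on four lines $H_1,\dots,H_4$ together with four lines $L_{E,i},L_{E,j},L_{E,k},L_{E,l}$ for each equation $E$. Put $H_E=H_4$ if $E$ is additive, and $H_E=H_3$ if $E$ is multiplicative. The triples of $I(\Sigma)$ are the three-element subsets of the following sets:
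\begin{itemize}
\item[(a)] $\{H_1,H_2,H_4\}$;
\item[(b)] for each variable $u_i$, the set consisting of $H_2$ and all the lines $L_{E,i}$;
\item[(c)] for each equation $E$, the four sets
\[
\{H_1,L_{E,i},L_{E,j}\},\ \{H_1,L_{E,k},L_{E,l}\},\ \{H_E,L_{E,i},L_{E,k}\},\ \{H_E,L_{E,j},L_{E,l}\}.
\]
\end{itemize}
All multiple points lie on $H_1\cup\dots\cup H_4$. If all equations are multiplicative, they lie on $H_1\cup H_2\cup H_3$.

\begin{prop}\label{prop:sys}
The space $\R(I(\Sigma))$ is modelled on $Y(\Sigma)$.
\end{prop}

\begin{proof}
Move $H_1,\dots,H_4$ to $x=0$, $y=0$, $z=0$, $x=y$. The other lines miss $H_1\cap H_2$, so they have the form
\[
L(u,v):\ ux+vy+z=0 .
\]
Such a line passes through $H_2\cap H_3$, $H_1\cap H_3$ or $H_3\cap H_4$ exactly when $u$, $v$ or $u+v$ vanishes, respectively. If none of these vanishes, two such lines meet on $H_1$, $H_2$, $H_3$ or $H_4$ exactly when they have the same value of $v$, $u$, $v/u$ or $u+v$, respectively. Three such lines are concurrent exactly when the points $(u,v)$ are collinear.

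By (b), a realization has $L_{E,i}=L(u_i,v_{E,i})$, where the $u_i$ are non-zero and distinct. The stabilizer of $H_1,\dots,H_4$ is a copy of $\C^*$, which scales all the pairs $(u,v)$. We use it to make $u_1=1$. The normalizing transformation is then unique and depends regularly on the realization. So $\R(I(\Sigma))\cong PGL_3(\C)\times V$, where $V$ is the set of realizations in this normal form.

Since the $v_{E,i}$ are non-zero, the conditions (c) say that $E$ holds and that, for a unique $\tau_E\in\C$,
\begin{equation}\label{eq:v}
(v_{E,i},v_{E,j},v_{E,k},v_{E,l})=
\begin{cases}
(\tau_E,\ \tau_E,\ \tau_E+u_i-u_k,\ \tau_E+u_j-u_l),\\
(\tau_Eu_i,\ \tau_Eu_i,\ \tau_Eu_k,\ \tau_Eu_k),
\end{cases}
\end{equation}
in the additive and multiplicative cases respectively. Thus $V$ is the open subset of $Y(\Sigma)\times\C^\Sigma$ on which no further triple is concurrent. It remains to fix $u\in Y(\Sigma)$ and to show that general $\tau$ gives no further triple.

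For a line belonging to $E$, each of $v$, $u+v$ and $v/u$ is a non-constant function of $\tau_E$ alone. For general $\tau$ these numbers are therefore non-zero, and differ from the corresponding numbers for lines of other equations.

Within one equation, $v$ takes exactly two values because $u_i\ne u_k$. If $E$ is additive, then $u+v$ takes exactly two values because $u_i\neq u_j$. The four functions $v/u$ are distinct, since their leading coefficients in $\tau_E$ are $1/u_i,1/u_j,1/u_k,1/u_l$. If $E$ is multiplicative, then $v/u$ takes exactly the two values $\tau_E$ and $\tau_Eu_i/u_j$. The four functions $u+v$ are distinct, since their constant terms are $u_i,u_j,u_k,u_l$. This settles all triples containing one of $H_1,\dots,H_4$.

Finally take three of the points $(u,v)$. If they belong to one equation, exactly two have the same $v$, and these have different $u$. So the three are not collinear. Otherwise some equation $E$ contributes exactly one of them. As $\tau_E$ varies, this point sweeps out a vertical line, while the other two points stay fixed and are distinct. The three are collinear for all $\tau_E$ only if they have the same $u$, which is case (b).
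\end{proof}

With three covering lines we obtain a counterpart of Theorem \ref{thm:A}.

\begin{prop}\label{prop:toric}
Let $X\subset(\C^*)^m$ be non-empty and defined by finitely many conditions $\xi^a=1$ or $\xi^a\ne1$, where the $\xi^a$ are Laurent monomials. Then some realization space of class $\CC_{\le3}$ is modelled on $X$. If $m\geq1$ and every $\xi_i$ occurs in some condition, the number of lines is linear in the total length $\sum(1+\|a\|_1)$ of the conditions.
\end{prop}

\begin{proof}
Start with the variables $u_1=1$ and $\eta_i,\eta_i'$ for $1\le i\le m$, and put $\xi_i=\eta_i\eta_i'$. For each condition write $\xi^a=\prod_{s=1}^K\alpha_s/\beta_s$, where $K\ge1$ and $\alpha_s,\beta_s$ are among these variables. By inserting trivial factors, or the trivial condition $1=1$, we may assume that every variable is used.

For each condition introduce new variables $A_0,\dots,A_K$, $B_0,\dots,B_K$, $R_1,\dots,R_K$ and the equations
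\[
A_sR_s=A_{s-1}\alpha_s,\qquad B_sR_s=B_{s-1}\beta_s\qquad(1\le s\le K).
\]
They give $A_KB_0/(A_0B_K)=\xi^a$. For a condition $\xi^a=1$, add the equation $A_0B_K=A_KB_0$. For a condition $\xi^a\ne1$, add a variable $C$ and the equation $A_0B_K=CB_0$. Then $A_K/C=\xi^a$, so the condition is expressed by $A_K\ne C$.

For the resulting system, $Y(\Sigma)$ is an open subset of the product of $X$ with the torus whose coordinates are the $\eta_i$ and all the $A_0,B_0,R_s$. Fix $\xi\in X$. Every variable is a non-zero constant times a Laurent monomial in these coordinates. These monomials are pairwise distinct, except for the pairs $A_K,C$, and there the constants differ. So $Y(\Sigma)$ projects onto $X$, and Proposition \ref{prop:sys} applies.
\end{proof}

\begin{ex}
The equation $\xi^d=1$ gives a realization space of class $\CC_{\le3}$ with exactly $d$ components, for any $d\ge1$. The equations $\xi_1^2=\dots=\xi_m^2=1$ give $2^m$ components with $O(m)$ lines. So the maximal number of components in class $\CC_{\le3}$ grows exponentially in $n$, as does the bound in Corollary \ref{cor:A}.
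\end{ex}

\begin{cor}
For realizable incidences of class $\CC_{\le3}$, it is NP-hard to decide whether $\R(I)$ is disconnected.
\end{cor}

\begin{proof}
Given a graph, take coordinates $\sigma$, $\theta$, and $\xi_v$ for each vertex $v$. Impose
\[
\sigma^2=\theta^4=\xi_v^4=1,\qquad \sigma\ne1,\quad\theta\ne1,\quad\xi_v\ne1,\quad\theta\xi_v^2\ne1,
\]
and $\sigma\theta^2\xi_v\xi_{v'}^{-1}\ne1$ for each edge $vv'$. Then $\sigma=-1$. For $\theta=-1$ there is exactly one solution, with all $\xi_v=-1$. For each of $\theta=\pm\sqrt{-1}$, the solutions are the proper colourings of the graph by the three colours $-1,\pm\sqrt{-1}$.

Proposition \ref{prop:toric} thus produces, in polynomial time, a realizable incidence whose realization space is disconnected exactly when the graph is $3$-colourable. The latter problem is NP-complete \cite{GJ}.
\end{proof}

We now allow the fourth covering line.

\begin{thm}\label{thm:C}
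Let $X\subset\C^m$ be the zero set of finitely many polynomials with rational coefficients, and assume $X\ne\emptyset$. There is an incidence $I$ of class $\CC_4$ such that
\begin{enumerate}
\item $\R(I)$ is modelled on $X$;
\item any two arrangements in $\R(I)$ are related by a positive homeomorphism of $\PP^2$.
\end{enumerate}
\end{thm}

For (2) we need a version of Theorem \ref{thm:ra} in which some triple points may open into small triangles along the way. The proof follows Randell's, which is the case $r=0$. By a ball we mean a closed Fubini--Study ball of small radius. It is a round ball in the unitary affine chart around its centre.

\begin{lem}\label{lem:ball}
Let $\A(s)$, $0\le s\le1$, be a smooth family of arrangements, and let $J_1,\dots,J_r$ be triples of indices. Let $D_1(s),\dots,D_r(s)$ be pairwise disjoint balls of fixed radius with smoothly varying centres. Assume that
\begin{itemize}
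\item[(i)] $D_\nu(s)$ meets only the lines indexed by $J_\nu$, and their pairwise intersections lie in its interior;
\item[(ii)] $I(\A(s))\setminus\{J_1,\dots,J_r\}$ does not depend on $s$;
\item[(iii)] for $s=0$ and $s=1$, the lines indexed by $J_\nu$ pass through the centre of $D_\nu(s)$.
\end{itemize}
Then there is a positive homeomorphism taking $\A(0)$ to $\A(1)$.
\end{lem}

\begin{proof}
Reparametrize the family to be constant near $0$ and $1$, and extend it to $s\in\RR$. Let $Q\subset\RR\times\PP^2$ be the complement of the interiors of the balls. A line which meets the interior of a ball is transverse to the boundary sphere, and meets it in a circle. By (i) and (ii), the intersection points lying in $Q$ avoid the spheres and form disjoint smooth sections over $\RR$.

Stratify $Q$ by these sections, the families of circles, the rest of each family of lines, the rest of each family of spheres, and the remaining open set. Each stratum is open in a closed smooth submanifold of $\RR\times\PP^2$ which contains all strata in its closure. Hence Whitney's conditions hold. The projection $Q\to\RR$ is proper and is a submersion on each stratum. By Thom's first isotopy lemma \cite[Proposition 11.1]{Ma}, it has a topological trivialization preserving the strata.

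We obtain a homeomorphism from the fibre over $0$ to the fibre over $1$ which respects the lines, their orientations, and the spheres. By (iii), at both ends each ball with its three lines is the cone over its boundary. Extend the homeomorphism by coning.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Replacing $X$ by $X\times\{0\}$ if necessary, we may assume that it is defined by non-zero polynomials $f_1,\dots,f_r\in\Z[\xi_1,\dots,\xi_m]$ of degree at most $d$, with $m,r,d\ge1$. We shall encode the equations $(e-e')f_\nu=0$, where $e,e'$ are new variables forced to be distinct. This does not change $X$, but the equations become nearly true everywhere when $e$ is close to $e'$.

\medskip\noindent\textbf{Step 1: the system.}
Start with the variables $u_1=1$ and $\eta_1,\dots,\eta_{3m}$, and put
\[
\xi_i=\eta_{3i-2}+\eta_{3i-1}+\eta_{3i}.
\]
For every monomial $\mu$ in $\eta$ of degree at most $d$, including $\mu=1$, take two variables $e_\mu,e'_\mu$. For each $\mu\ne1$ choose a factorization $\mu=\eta_j\mu'$, and impose
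\[
u_1e_\mu=\eta_je_{\mu'},\qquad u_1e'_\mu=\eta_je'_{\mu'} .
\]
Writing $e=e_1$ and $e'=e'_1$, we get $e_\mu=e\mu$ and $e'_\mu=e'\mu$.

Each $f_\nu(\xi)$ is a sum of terms $\pm\mu$, with repetitions allowed. Hence
\[
(e-e')f_\nu(\xi)=\sum_{s=1}^K(\alpha_s-\beta_s),
\]
where $K\ge1$ and $\alpha_s,\beta_s$ are among the variables $e_\mu,e_\mu'$. For each $\nu$ introduce new variables $A_0,\dots,A_K$, $B_0,\dots,B_K$, $R_1,\dots,R_K$ and the equations
\[
A_s+R_s=A_{s-1}+\alpha_s,\qquad B_s+R_s=B_{s-1}+\beta_s\qquad(1\le s\le K).
\]
They give
\begin{equation}\label{eq:err}
(A_K-B_K)-(A_0-B_0)=(e-e')f_\nu(\xi).
\end{equation}
Finally add the equation
\[
E_\nu:\ A_0+B_K=A_K+B_0,\qquad\text{with }(u_i,u_j,u_k,u_l)=(A_0,A_K,B_0,B_K).
\]
Let $\Sigma$ be this system and $I=I(\Sigma)$. Each of $H_1,\dots,H_4$ carries at least four multiple points, and so belongs to any covering set of at most three lines. No such set exists, and the class is exactly $\CC_4$.

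\medskip\noindent\textbf{Step 2: proof of (1).}
The equations other than the $E_\nu$ express every variable as a polynomial in the free variables $\eta$, $e$, $e'$ and all the $A_0,B_0,R_s$. Since $e\ne e'$ on $Y(\Sigma)$, the equations $E_\nu$ are equivalent there to $\xi\in X$. So $Y(\Sigma)$ is open in the product of $X$ with an affine space.

Fix $\xi$. The $\eta_j$ become pairwise non-proportional polynomials of degree one in $2m$ independent coordinates. By unique factorization, distinct monomials $\mu$ remain distinct and non-zero. Hence $1$, the $\eta_j$, the $e\mu$ and the $e'\mu$ are distinct non-zero polynomials.

The variables $A_s,B_s,R_s$ differ from these and from one another. Indeed, their parts involving the coordinates $A_0,B_0,R_1,\dots,R_K$ are
\[
A_0-R_1-\dots-R_s,\qquad B_0-R_1-\dots-R_s,\qquad R_s .
\]
Thus $Y(\Sigma)$ projects onto $X$, and (1) follows from Proposition \ref{prop:sys}.

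\medskip\noindent\textbf{Step 3: a family containing all realizations.}
Let $W$ be the affine space whose coordinates are the free variables and all the $\tau_E$. Let $\pi:W\to\C^m$ be the linear map given by $\xi$. Formula \eqref{eq:v} defines all the lines at every point of $W$. Every triple of $I$ is concurrent identically on $W$, except for the triples
\[
J_\nu=\{H_1,L_{E_\nu,k},L_{E_\nu,l}\}.
\]
By \eqref{eq:err}, $J_\nu$ is concurrent exactly where $(e-e')f_\nu(\xi)=0$.

Let $W^\circ\subset W$ be the Zariski open set on which no triple outside $I$ is concurrent. The realizations of $I$ in normal form are the points of $W^\circ\cap\pi^{-1}(X)$. By Step 2, for $\xi\in X$ the set $W^\circ\cap\pi^{-1}(\xi)$ is a dense Zariski open subset of the affine space $\pi^{-1}(\xi)$. In particular it is connected.

Let $Z$ be the hyperplane $e=e'$. On $Z$ some lines coincide, but each $J_\nu$ is concurrent, at the point
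\[
P_\nu=H_1\cap L_{E_\nu,k}=(0:1:-(\tau_{E_\nu}+A_0-B_0)).
\]
Let $Z^\circ\subset Z$ be the Zariski open set on which, for every $\nu$, the three lines of $J_\nu$ are distinct and no other line of the family passes through $P_\nu$.

The set $Z^\circ$ meets every fibre of $\pi$. To see this, first arrange that $B_K\ne B_0$ and $A_0\ne B_0$ for each $\nu$. The first inequality makes the lines of $J_\nu$ distinct, and the second keeps $L_{E_\nu,i}$ and $L_{E_\nu,j}$ away from $P_\nu$. All remaining lines differ from $H_1$ and are independent of $\tau_{E_\nu}$, so they miss $P_\nu$ for general $\tau$.

\medskip\noindent\textbf{Step 4: proof of (2).}
Let $\xi,\xi'\in X$. Since $Z^\circ$ is connected, it contains a path from $\pi^{-1}(\xi)$ to $\pi^{-1}(\xi')$. By compactness there is a radius for which, all along this path, the balls centred at the points $P_\nu$ are pairwise disjoint and satisfy condition (i) of Lemma \ref{lem:ball}. These conditions are open, as is the distinctness of the lines of each $J_\nu$. So they hold on a connected open neighbourhood $\Omega$ of the path in $W$, for the classical topology.

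The sets $\Omega\cap\pi^{-1}(\xi)$ and $\Omega\cap\pi^{-1}(\xi')$ are non-empty and open in the fibres. Hence they contain points $\A(0)$ and $\A(1)$ of $W^\circ$, which are realizations of $I$. The set $\Omega\cap W^\circ$ is the complement of a proper analytic subset in a connected complex manifold, so it is connected. Join $\A(0)$ to $\A(1)$ by a smooth path in it. Lemma \ref{lem:ball} applies to this path and gives a positive homeomorphism from $\A(0)$ to $\A(1)$.

Every realization lying over $\xi$ is lattice isotopic to $\A(0)$, and every realization over $\xi'$ is lattice isotopic to $\A(1)$. Theorem \ref{thm:ra} now gives (2).
\end{proof}

\begin{ex}
Let $X=\{\xi_1(\xi_1-1)=\xi_1\xi_2=0\}$, the disjoint union of a line and a point. Theorem \ref{thm:C} gives a realization space of class $\CC_4$ with two components of different dimensions and a single ordered topological type. Renumbering, lattice isotopy and conjugation preserve the dimension of the component. So Theorem \ref{thm:B} and Corollary \ref{cor:B} fail in class $\CC_4$. Other choices of $X$ give singular realization spaces and non-rational components, so the conclusions of Theorem \ref{thm:A} fail as well.
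\end{ex}

\end{document}
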